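\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\lt}{lt}

\begin{document}

\title{Contact homology of links of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
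We compute the cylindrical contact homology of the link of every normal complex surface singularity, with its Milnor fillable contact structure. Unless the singularity is a quotient singularity, we show that this contact structure is hypertight, and we also compute the two integral theories of Hutchings and Nelson. They are the ordinary and the $S^1$-equivariant homology of the Koll\'ar--N\'emethi space of short holomorphic arcs, with the grading on each component shifted by a log discrepancy.
\end{abstract}

\maketitle

\section{Introduction}

Cylindrical contact homology, proposed by Eliashberg, Givental and Hofer \cite{EGH}, is the homology of a complex generated by the closed Reeb orbits of a contact form. We use the foundations laid by Hutchings and Nelson \cite{HN16,HN22}, which are most complete under the following hypothesis.

\begin{definition}
A contact form is \emph{hypertight} if none of its closed Reeb orbits, simple or not, is contractible. A contact structure is hypertight if it is the kernel of such a form.
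\end{definition}

The link $Y$ of a normal complex surface singularity $(X,0)$ carries a contact structure $\xi$ given by its complex tangencies, called \emph{Milnor fillable}. Haney and Mark \cite{HM} computed its cylindrical contact homology for the Brieskorn manifolds $\Sigma(a_1,\dots,a_n)$ with $\sum 1/a_i<n-2$, and Digiosia and Nelson \cite{DN} did so for the simple singularities. Both works build on Nelson's treatment of prequantization bundles \cite{Ne}, and both start from a Reeb flow that is a circle action. There are related computations for toric contact manifolds \cite{AMM} and for torus bundles \cite{BC}. A general link is a graph manifold and admits no circle action. In this paper we treat all links.

The answer is read from a partial resolution $\wh X\to X$. In the minimal good resolution, keep the curves that have positive genus or valence at least three, and contract the others. Cusps and quotient singularities require slightly different conventions, given in Sections \ref{modelsec} and \ref{quotsec}. The exceptional curve $\wh E=\bigcup_v\wh E_v$ then has two kinds of special points.
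\begin{itemize}
\item At a \emph{cone point} $p\in\wh E_v$ of type $(\alpha,q)$, the surface is the quotient of $\C^2$ by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2)$, $\zeta^\alpha=1$, and $\wh E=\{z_1=0\}$. Here $\alpha\ge2$ and $\gcd(\alpha,q)=1$.
\item At a \emph{crossing} $e$, the surface is $\C^2/\mu$ for a finite diagonal group $\mu$, possibly trivial, that acts freely away from $0$. The axes $\{z_1=0\}$ and $\{z_2=0\}$ are branches of components $\wh E_v$ and $\wh E_w$, where $v=w$ is allowed. We put $\Lambda_e=\{(a,b)\in\Q^2:(e^{2\pi ia},e^{2\pi ib})\in\mu\}$.
\end{itemize}
Let $\Sigma_v$ be the compact orbifold obtained from $\wh E_v$ by removing a small disc from each branch at each crossing. The \emph{log discrepancies} $A_v\in\Q$ are defined by the numerical equivalence $K_{\wh X}+\wh E\equiv\sum A_v\wh E_v$. We write $[k]$ for an upward shift of degree by $k$, and $\{x\}$ for the fractional part of $x$.

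\begin{theorem}\label{mainthm}
Let $(Y,\xi)$ be the link of a normal surface singularity. Then $\xi$ is hypertight if and only if the singularity is not a quotient singularity. In both cases the cylindrical contact homology, with its canonical rational grading, is
\begin{equation}\label{mainformula}
\begin{split}
CH_*(Y,\xi)\cong{}&\bigoplus_v\ \bigoplus_{m\ge1}H_*(\Sigma_v;\Q)[2mA_v-2]\\
&\oplus\bigoplus_p\ \bigoplus_{j\ge1,\ \alpha\nmid j}\Q\bigl[2\bigl(\tfrac j\alpha A_v+\{\tfrac{jq}\alpha\}\bigr)-2\bigr]\\
&\oplus\bigoplus_e\ \bigoplus_{(a,b)\in\Lambda_e,\ a,b>0}H_*(S^1;\Q)[2(aA_v+bA_w)-2].
\end{split}
\end{equation}
\end{theorem}

The first two lines come from the regular and exceptional fibers of the Seifert pieces of $Y$. The third comes from tori of Reeb orbits lying between the pieces, and is absent for Brieskorn manifolds. Milnor fillable structures were known to be universally tight, by Lekili and Ozbagci \cite{LO}.

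For a hypertight contact structure, Hutchings and Nelson \cite{HN22} also define nonequivariant and $S^1$-equivariant contact homologies $NCH_*$ and $CH^{S^1}_*$ over $\Z$, with $CH_*=CH^{S^1}_*\otimes\Q$. These are the appropriate integral invariants: Chanda \cite{Cha} has shown, using $\Sigma(2,4,5)$, that the classical complex taken over $\Z$ does not give one. We compute both theories, and find that they have a description that mentions no resolution.

Following Koll\'ar and N\'emethi \cite{KN}, a \emph{short arc} is a holomorphic map $\phi$ from the closed unit disc to a small contractible representative $X$, with $\phi^{-1}(0)=\{0\}$. Short arcs carry the uniform topology, and $S^1$ acts on them by rotating the disc. For a free homotopy class $\Gamma$ of loops in $Y\simeq X\setminus\{0\}$, let $\cA_\Gamma$ be the space of short arcs whose boundary lies in $\Gamma$.

\begin{theorem}\label{arcthm}
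Suppose that $(X,0)$ is not a quotient singularity. The summands of \eqref{mainformula} lie in pairwise distinct free homotopy classes, and these are exactly the classes $\Gamma$ for which $\cA_\Gamma$ is nonempty. Write $2A(\Gamma)-2$ for the shift of the summand in the class $\Gamma$. Then
\[
NCH_*(Y,\xi,\Gamma)\cong H_*(\cA_\Gamma;\Z)[2A(\Gamma)-2],\qquad
CH^{S^1}_*(Y,\xi,\Gamma)\cong H^{S^1}_*(\cA_\Gamma;\Z)[2A(\Gamma)-2],
\]
and both theories vanish in all other classes. If $g\in\pi_1(Y)$ represents such a class $\Gamma$ and has centralizer $C(g)$, then $H_*(\cA_\Gamma)\cong H_*(C(g))$ and $H^{S^1}_*(\cA_\Gamma)\cong H_*(C(g)/\langle g\rangle)$.
\end{theorem}

The relation between Conley--Zehnder indices and discrepancies is due to McLean \cite{Mc16}, who has also suggested that short arcs should govern Floer-theoretic invariants of singularities \cite{McTalk}. The analogous statement for the Milnor monodromy is the arc--Floer conjecture of \cite{BFLN}, proved for plane curves in \cite{BL}. Theorem \ref{arcthm} establishes a correspondence of this kind for the contact homology of surface links. It makes no claim about quotient singularities, to which the integral theories of \cite{HN22} do not apply.

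The proof runs as follows. We construct a contact form whose Reeb flow is the circle action on each Seifert piece and is linear on the tori between the pieces. Forms of this type appear in \cite{GS,Mc16}. Ours is adapted to a Milnor open book, which identifies its kernel by \cite{CNP}. A convexity property of the form shows that each free homotopy class contains at most one connected family of closed orbits. This is the dynamical counterpart of the theorem of \cite{KN} that each class contains at most one component of the space of short arcs. We then perturb near a single family, in the Morse--Bott spirit of \cite{Bo,Ne,HM}, and prove that every holomorphic cylinder in its class comes from a gradient line. Finally, taking leading terms identifies $\cA_\Gamma$ with the same family up to weak homotopy equivalence.

Section \ref{prelims} collects what we need from \cite{HN22}. Section \ref{geomsec} constructs the contact form and sorts its orbits by homotopy class. Section \ref{pertsec} contains the perturbation, the index computations and the differential, and Section \ref{arcsec} treats arcs. Section \ref{quotsec} deals with quotient singularities and then returns to Brieskorn manifolds.

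\section{Contact Geometry Preliminaries}\label{prelims}

Let $\lambda$ be a contact form on a closed $3$-manifold $Y$, with kernel $\xi$, Reeb field $R$ and Reeb flow $\psi_t$. The \emph{action} of a closed orbit $\gamma$ is its period, and $d(\gamma)$ denotes its covering multiplicity. An orbit is \emph{bad} if it is an even iterate of a negative hyperbolic orbit, and \emph{good} otherwise.

\subsection{Gradings}
Suppose that $\Omega$ is a nowhere zero section of $(\xi^*)^{\otimes n}$ for some $n\ge1$. For a framing $\tau$ of $\xi$ along a nondegenerate orbit $\gamma$, put $w(\tau)=\frac1n\deg\Omega(\tau^{\otimes n})$ and
\begin{equation}\label{grading}
|\gamma|=CZ_\tau(\gamma)+2w(\tau)-1\in\Q .
\end{equation}
This does not depend on $\tau$. If $\gamma$ is torsion in $H_1(Y)$, it does not depend on $\Omega$ either. A cylinder $u$ from $\gamma_+$ to $\gamma_-$ has relative Chern number $c_1(u^*\xi,\tau)=w(\tau_+)-w(\tau_-)$, so its Fredholm index is $|\gamma_+|-|\gamma_-|$.

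\subsection{Cylindrical contact homology and its integral lifts}\label{HNsec}
Let $\lambda$ be nondegenerate and hypertight, and fix a free homotopy class $\Gamma$. Let $J$ be a $\lambda$-compatible almost complex structure on $\R\times Y$, so that $J\partial_r=R$. We consider cylinders $u(s,t)$ with $\partial_su+J\partial_tu=0$, and write $e_\pm(u)\in Y$ for the limits of the $Y$-component of $u(s,0)$.

Suppose that all orbits in $\Gamma$ are good and that all cylinders between them are regular. Then the complexes of \cite[\S\S1.3, 1.5]{HN22} take the following form. Let $C$ be the free abelian group with generators $\check\gamma$ and $\hat\gamma$, of degrees $|\gamma|$ and $|\gamma|+1$, for each orbit $\gamma$ in $\Gamma$. Its differential satisfies
\begin{equation}\label{HNdiff}
\langle\partial\check\gamma_+,\check\gamma_-\rangle=\sum_u\epsilon(u)\frac{d(\gamma_+)}{d(u)},\qquad
\langle\partial\hat\gamma_+,\hat\gamma_-\rangle=-\sum_u\epsilon(u)\frac{d(\gamma_-)}{d(u)},\qquad
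\langle\partial\hat\gamma_+,\check\gamma_-\rangle=0 .
\end{equation}
The sums run over unparametrized index one cylinders modulo translation, with signs $\epsilon(u)$ and covering multiplicities $d(u)$. The remaining coefficient $\langle\partial\check\gamma_+,\hat\gamma_-\rangle$ depends on a generic base point $p_\gamma$ on each orbit, and counts \emph{cascades} from $p_{\gamma_+}$ to $p_{\gamma_-}$. These are of two kinds:
\begin{itemize}
\item index two cylinders with $e_\pm(u)=p_{\gamma_\pm}$;
\item pairs $(u_1,u_2)$ of index one cylinders meeting at an orbit $\gamma$, such that $e_+(u_1)=p_{\gamma_+}$, $e_-(u_2)=p_{\gamma_-}$, and the points $p_\gamma,e_-(u_1),e_+(u_2)$ are in cyclic order.
\end{itemize}
The homology of $(C,\partial)$ is $NCH_*(Y,\xi,\Gamma)$. The group $CH^{S^1}_*(Y,\xi,\Gamma)$ is the homology of
\begin{equation}\label{eqcomplex}
\bigl(C\otimes\Z[U],\ \partial+\Delta U^{-1}\bigr),\qquad \Delta\check\gamma=d(\gamma)\hat\gamma,\quad\Delta\hat\gamma=0,
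\end{equation}
where $U$ has degree $2$ and $U^{-1}\cdot1=0$. By \cite[Theorem 1.9]{HN22}, $CH_*=CH_*^{S^1}\otimes\Q$.

When $\pi_1(Y)$ is finite, $CH_*(Y,\xi)$ denotes the cylindrical contact homology of a nondegenerate dynamically convex form. We take this to mean the linearization of the contact homology algebra of \cite{Pa} at the zero augmentation. It is independent of the form: the cobordism maps of \cite{Pa} are quasi-isomorphisms that preserve the zero augmentation for index reasons, so their linear parts are quasi-isomorphisms \cite{Ch}. In this case we use only that the complex is generated by good orbits, and that its differential has degree $-1$, preserves $\Gamma$ and reverses the parity of the Conley--Zehnder index.

\subsection{Degenerate forms}
Write $\sH$ for either integral theory. We recall its extension to degenerate hypertight forms from \cite[\S1.6]{HN22}.

Call $\lambda$ \emph{$L$-admissible} if its orbits of action at most $L$ are nondegenerate and noncontractible. The orbits in $\Gamma$ of action less than $L$ then define a group $\sH^{<L}(\lambda,\Gamma)$. It is computed as in Section \ref{HNsec}, and only cylinders between these orbits are involved. There are inclusion maps for $L<L'$, and functorial cobordism maps $\sH^{<L}(\lambda_1,\Gamma)\to\sH^{<L}(\lambda_2,\Gamma)$ for $\lambda_1>\lambda_2$ that commute with them. For $r>0$, the cobordism map from $e^r\lambda$ to $\lambda$ is the inclusion map from level $e^{-r}L$ to level $L$.

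If $\lambda$ is any hypertight form for $\xi$, then $\sH(Y,\xi,\Gamma)$ is the direct limit of the groups $\sH^{<L_k}(\lambda_k,\Gamma)$. Here $L_k\to\infty$, and the $\lambda_k$ are $L_k$-admissible forms for $\xi$ that decrease to $\lambda$.

\begin{lemma}\label{limitlemma}
Let $\lambda$ be hypertight. If $\lambda$ has no orbit in $\Gamma$, then $\sH(Y,\xi,\Gamma)=0$. If all its orbits in $\Gamma$ have the same action $T$, then $\sH(Y,\xi,\Gamma)\cong\sH^{<2T}(\lambda',\Gamma)$ for every $3T$-admissible form $\lambda'$ for $\xi$ that is sufficiently $C^\infty$-close to $\lambda$.
\end{lemma}

\begin{proof}
Orbits of bounded action for forms tending to $\lambda$ subconverge to orbits of $\lambda$. So we may choose the $\lambda_k$ to have no orbits in $\Gamma$ of action at most $L_k$ in the first case, and only orbits of action near $T$ in the second. This proves the first statement.

Let $\lambda_1,\lambda_2$ be $3T$-admissible and close to $\lambda$, and let $r=1/10$. Consider the cobordism maps at level $2T$ given by
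\[
e^{2r}\lambda_1>e^r\lambda_2>\lambda_1>e^{-r}\lambda_2 .
\]
The composite of two consecutive maps is an inclusion map across an interval that contains no action of an orbit in $\Gamma$. It is therefore an isomorphism, and hence all three maps are isomorphisms. If moreover $\lambda_1>\lambda_2$, then the isomorphism from $e^r\lambda_2$ to $\lambda_2$ factors through $\lambda_1$, so the map from $\lambda_1$ to $\lambda_2$ is an isomorphism too. Thus the direct system is eventually constant, with value $\sH^{<2T}(\lambda',\Gamma)$.
\end{proof}

\section{Links of singularities and their Reeb flows}\label{geomsec}

Until Section \ref{quotsec} we assume that $(X,0)$ is not a quotient singularity. Equivalently, $\pi_1(Y)$ is infinite.

\subsection{The orbifold model}\label{modelsec}
Take the minimal resolution whose exceptional divisor has simple normal crossings. Call a component a \emph{node} if it has positive genus or meets the other components in at least three points. If there is no node, the dual graph is a chain or a cycle. A chain gives a cyclic quotient singularity, which we have excluded. For a cycle, that is, a cusp, we declare one component to be a node.

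The remaining components form chains of rational curves, and $\wh X$ is obtained by contracting them. A chain attached to a node at one end gives a cone point, of order at least $2$ by minimality. A chain attached at both ends, or an intersection point of nodes, gives a crossing. The local forms stated in the introduction are the standard ones \cite[Theorem 4.15]{KM}. The surface $\wh X$ is a variant of the minimal dlt modification used in \cite{KN}.

Let $Y_v\to\Sigma_v$ be the circle bundle of normal directions to $\wh E_v$. It is a Seifert manifold with an effective action of $\R/\Z$. We write $h_v$ both for the generator of this action and for the class of a regular fiber. Near a cone point, $Y_v$ is the quotient of $S^1\times\C$ by the group of order $\alpha$. At a crossing $e$, the pieces $Y_v$ and $Y_w$ each have a boundary torus $T_e=\R^2/\Lambda_e$. It has coordinates $\theta_i=\frac1{2\pi}\arg z_i$, in which $h_v=(1,0)$ and $h_w=(0,1)$.

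The link $Y$ is the union of the $Y_v$ and of \emph{necks} $T_e\times[0,1]$. We write $s$ for the last coordinate of a neck, which is attached to $Y_v$ at $s=0$ and to $Y_w$ at $s=1$. Since the intersection form is nondegenerate, every $h_v$ is torsion in $H_1(Y)$.

Every $\Sigma_v$ has orbifold Euler characteristic $\chi(\Sigma_v)\le0$. Indeed, if $\Sigma_v$ has boundary and $\chi>0$, it is a disc with at most one cone point, which our choice of nodes excludes. If $\Sigma_v$ is closed and $\chi>0$, then $Y=Y_v$ has nonzero Euler number and so $\pi_1(Y)$ is finite.

\subsection{Contact structures}
Fix a smooth function $\sigma\colon\R\to[0,\pi/2]$ that equals $0$ for $s\le0$, equals $\pi/2$ for $s\ge1$, and has $\sigma'>0$ on $(0,1)$.

\begin{proposition}\label{formprop}
There is a contact form $\lambda$ on $Y$, with kernel isotopic to the Milnor fillable structure, that has the following properties.
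\begin{enumerate}
\item On $Y_v$ the Reeb field is a positive constant multiple of $h_v$, and $d\lambda$ is the pullback of a positive area form on $\Sigma_v$.
\item On a neck, $\lambda=c(s)$ is a combination of $d\theta_1$ and $d\theta_2$ whose coefficients are positive functions of $s$. For some constant $\delta>0$,
\[
c'(s)=\delta\bigl(\sin\sigma(s)\,d\theta_1-\cos\sigma(s)\,d\theta_2\bigr).
\]
In particular, the Reeb field there is a positive multiple of $(\cos\sigma(s),\sin\sigma(s))$.
\end{enumerate}
\end{proposition}

\begin{proof}
By negative definiteness there is a Cartier divisor $B=\sum b_v\wh E_v$ with $b_v>0$ and $B\cdot\wh E_v<0$ for all $v$. Then $-B$ is ample over $X$. After replacing $B$ by a multiple, there are functions $f_1,\dots,f_k$ on $X$ that generate $\mathcal O_{\wh X}(-B)$ and define an embedding
\begin{equation}\label{embedding}
\wh X\subset X\times\CP^{k-1}.
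\end{equation}
A generic linear combination $f$ of the $f_i$ has divisor $B+D$. Here $D$ meets each $\wh E_v$ transversely, in a nonempty set that avoids the special points. In suitable charts, $f$ is $z_1^{b_v}z_2^{b_w}$ at a crossing, $z_1^{b_v}z_2$ at a point of $D\cap\wh E_v$, and $z_1^{b_v}$ at any other point of $\wh E_v$.

The real oriented blow-up of $\wh X$ along $\wh E$ is a manifold with corners. Its boundary is $Y$, with the necks accounting for the corners. The function $\theta=\frac1{2\pi}\arg f$ extends to the boundary, away from the fibers $\mathcal B$ over $D\cap\wh E$. Radial vector fields in the above charts patch to an inward pointing field that is tangent to $D$ and to the levels of $\theta$. Its flow identifies $(\mathcal B,\theta)$ with the Milnor open book of $f$, which supports the Milnor fillable structure by \cite[Theorem 3.9]{CNP}.

The form $\eta=d\theta$ is invariant on $Y_v\setminus\mathcal B$ and satisfies $\eta(h_v)=b_v$. It equals $b_v\,d\theta_1+b_w\,d\theta_2$ on each neck and on the adjoining collars, over which we extend the coordinate $s$. Near $\mathcal B$ it equals $b_v\,d\theta_1+d\theta_2$. There we replace $d\theta_2$ by $\rho(|z_2|)\,d\theta_2$, where $\rho(x)=x^2$ near $0$ and $\rho=1$ outside a slightly larger neighborhood. We obtain a smooth form $\lambda_1$ on $Y$. On $Y_v$ its differential descends to $\Sigma_v$, vanishes on the collars, and has positive integral.

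On each neck and its collars put
\[
\beta=\Bigl(\int_0^s\sin\sigma\Bigr)d\theta_1+\Bigl(\int_s^1\cos\sigma\Bigr)d\theta_2 .
\]
On the collar in $Y_v$ this form is pulled back from $\Sigma_v$. Since $s$ increases as $|z_2|$ decreases, $d\beta=-ds\wedge d\theta_2$ is a positive area form there. The same holds on the collar in $Y_w$. Extend $\beta$ over each $Y_v$ as the pullback of a $1$-form on $\Sigma_v$.

For small $\delta>0$, the $2$-form $d(\lambda_1+\delta\beta)$ on $\Sigma_v$ is positive on the collars and has positive integral over their complement. It therefore becomes a positive area form after we add the differential of a $1$-form supported away from $\partial\Sigma_v$. Adding the pullbacks of these $1$-forms to $\lambda_1+\delta\beta$ gives a positive contact form $\lambda$ satisfying (1) and (2).

Its Reeb field is positively tangent to $\mathcal B$, and $\eta(R)>0$ elsewhere. So the Milnor open book also supports $\ker\lambda$, and the two contact structures are isotopic by \cite{Gi}.
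\end{proof}

From now on $\xi=\ker\lambda$. For a constant vector $g=\kappa(\cos\sigma_0,\sin\sigma_0)$ on $T_e$ with $\kappa>0$, we have
\begin{equation}\label{convex}
\frac{d}{ds}\,c(s)(g)=\delta\kappa\sin(\sigma(s)-\sigma_0).
\end{equation}
This derivative vanishes exactly where $g$ is parallel to $R$. If $g$ is a positive multiple of $R$ at $s_0\in[0,1]$, then on $[0,1]$ the derivative has the sign of $s-s_0$. This is the convexity property mentioned in the introduction.

\subsection{Free homotopy classes}\label{classsec}
The closed orbits of $\lambda$ form the following families. We identify a parametrized orbit with its initial point, so that each family is a submanifold $N\subset Y$. It carries the circle action given by reparametrization, and the action functional is constant on it. We also attach a number $A$ to each family.
\begin{enumerate}
\item[(I)] For a node $v$ and $m\ge1$, the orbits of $m$ times the circle action on $Y_v$. Here $N=Y_v$ and $A=mA_v$.
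\item[(II)] For a cone point of type $(\alpha,q)$ on $\wh E_v$ and $j\ge1$ with $\alpha\nmid j$, the $j$-th iterate of the exceptional fiber. Here $N$ is that fiber and $A=\frac j\alpha A_v+\{\frac{jq}\alpha\}$.
\item[(III)] For a crossing $e$ and $(a,b)\in\Lambda_e$ with $a,b>0$, the orbits in the class $(a,b)$ on the unique torus $N=T_e\times\{s_0\}$ where $R$ is parallel to $(a,b)$. Here $A=aA_v+bA_w$.
\end{enumerate}

\begin{proposition}\label{classprop}
The form $\lambda$ is hypertight, and distinct families lie in distinct free homotopy classes. The family in the class of $g\in\pi_1(Y)$ is aspherical with fundamental group $C(g)$.
\end{proposition}

\begin{proof}
Give $\Sigma_v$ a hyperbolic or flat metric with geodesic boundary. Its universal cover $\wt\Sigma_v$ is a convex subset of the hyperbolic or Euclidean plane. The universal cover of $Y_v$ is an $\R$-bundle over $\wt\Sigma_v$, whose fibers are translated by the Reeb flow. The boundary tori of $Y_v$ are $\pi_1$-injective, so all the $Y_v$ and $T_e$ are $\pi_1$-injective in $Y$. Hence the universal cover $\wt Y$ contains no closed Reeb orbit, and $\lambda$ is hypertight.

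Collapse each lifted piece $\wt Y_v$, and each lifted torus of a neck, to a point. This gives an equivariant map from $\wt Y$ to the Bass--Serre tree $\mathcal T$ that is constant on Reeb trajectories. For $g\in\pi_1(Y)$ let
\[
P(g)=\{x\in\wt Y: gx=\psi_t(x)\text{ for some }t>0\}.
\]
The parametrized orbits in the class of $g$ are the points of $P(g)/C(g)$. The image of $P(g)$ in $\mathcal T$ is fixed by $g$.

Over an interior point of an edge, $P(g)$ is either empty or the whole lifted torus. Suppose that it meets a piece $\wt Y_v$. Then $g$ induces an orientation preserving isometry $\bar g$ of $\wt\Sigma_v$ that has a fixed point. If $\bar g=1$, then $g$ is a positive power of $h_v$ and $P(g)\supset\wt Y_v$. Otherwise $\bar g$ is a rotation, and $P(g)\cap\wt Y_v$ is a single lifted exceptional fiber. In the latter case $g$ fixes no edge at this vertex, because the stabilizer of a boundary line of $\wt\Sigma_v$ is infinite cyclic and acts freely on $\wt\Sigma_v$.

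We claim that $P(g)$ lies over at most one point of $\mathcal T$. Suppose that it meets the preimages of two points $x_0\ne x_1$. Then $g$ fixes the segment between them, and so it is a constant vector on each torus along this segment. Travel from $x_0$ to $x_1$. On the edges put $\ell=c(s)(g)$, and let $\ell'$ be its derivative in the direction of travel. At $x_0$ the vector $g$ is a positive multiple of $R$. By \eqref{convex}, $\ell>0$ and $\ell'>0$ just after $x_0$. We show that these two inequalities persist.

Suppose that $\ell'$ has a first zero further along a closed edge. At that point $g$ is parallel to $R$, and it is a positive multiple because $\ell>0$. By \eqref{convex}, $\ell'<0$ just before that point, which is absurd.

Now suppose that we arrive at a vertex $\wt Y_w$ with $\ell'>0$. Then $g$ is not a power of $h_w$. So $\bar g$ is nontrivial and has no fixed point, and this vertex is not $x_1$. The segment therefore continues, and $\bar g$ preserves two boundary lines of $\wt\Sigma_w$. A nontrivial hyperbolic isometry preserves at most one geodesic, so $\wt\Sigma_w$ is a flat strip and $\bar g$ is a translation. At entry and at exit, $\ell'$ is the area form evaluated on the direction of travel and the direction of $\bar g$. Hence it has the same sign at both places. By Stokes' theorem, $\ell$ increases across the vertex by the area of the annulus $\wt\Sigma_w/\langle\bar g\rangle$. So both inequalities hold on entering the next edge.

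Thus $x_1$ is not a vertex, and $\ell'(x_1)>0$. Then $g$ is not parallel to $R$ over $x_1$, a contradiction. This proves the claim.

It follows that a nonempty $P(g)$ is a single lifted piece, line or plane. It is contractible and $t$ is constant on it, so it covers exactly one family $N$. Its stabilizer is $\pi_1(N)$. This stabilizer contains $C(g)$, and in each of the three cases it centralizes $g$. Hence $\pi_1(N)=C(g)$.
\end{proof}

We may now write $N_\Gamma$ and $A(\Gamma)$ for the family in the class $\Gamma$ and its number $A$.

\section{Nondegenerate Contact Forms and Conley--Zehnder Indices}\label{pertsec}

Fix a class $\Gamma$ that contains a family $N=N_\Gamma$, and let $T$ be its action. By Lemma \ref{limitlemma}, one perturbation of $\lambda$ suffices to compute the homology in this class.

\subsection{Local perturbations}\label{localsec}
Suppose that $\Gamma$ has type (I) or (III). We enlarge $N$ to a compact region $W$ with an effective circle action that preserves $\lambda$, and we denote its generator by $V$.
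\begin{itemize}
\item In type (I), $W$ is $Y_v$ together with short initial portions of the adjacent necks, and $V=h_v$.
\item In type (III), write $(a,b)=mV$ with $V\in\Lambda_e$ primitive and $m\ge1$, and let $W$ be a thin neighborhood $T_e\times[s_0-s_1,s_0+s_1]$ of $N$.
\end{itemize}
In both cases $\Gamma$ is the class of the $m$-fold regular fiber. Only finitely many tori in the necks carry orbits of action at most $3T$, so we may assume that $W\setminus N$ contains no such orbit.

Put $S=W/S^1$ and $S_0=N/S^1$. The positive function $H=\lambda(V)$ descends to $S$ and is constant on $S_0$. By \eqref{convex}, it has positive derivative in the outward direction on $S\setminus S_0$. In type (III) its second derivative normal to $S_0$ is positive.

Choose a function $F$ on $S$ that vanishes near $\partial S$, as follows. In type (III), $S$ is an annulus, and near the core circle $S_0$ we let $F$ be the cosine of the angular coordinate. In type (I), we require $F$ to restrict to a Morse function on $S_0=\Sigma_v$ such that:
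\begin{itemize}
\item every cone point is a local minimum, and all saddles have the same value;
\item if $\partial\Sigma_v\ne\emptyset$, there is no local maximum and $F$ has positive outward derivative along $\partial\Sigma_v$;
\item if $\partial\Sigma_v=\emptyset$, there is exactly one local maximum.
\end{itemize}
For small $\varepsilon>0$, the function $H'=H+\varepsilon F$ is Morse. Its critical points are those of $F|_{S_0}$, and in type (III) they are one minimum and one saddle. Define $\lambda'=(H'/H)\lambda$ on $W$, so that $\lambda'(V)=H'$.

Choose a $\lambda'$-compatible $J$ that is $S^1$-invariant over $W$. Write $V=H'R'+V_\xi$, where $R'$ is the Reeb field of $\lambda'$ and $V_\xi\in\xi$. Cartan's formula gives $\iota_Vd\lambda'=-dH'$. Hence
\begin{equation}\label{Vformula}
V=H'R'+J\nabla H',
\end{equation}
where $\nabla H'\in\xi$ is the gradient for the metric $d\lambda'(\cdot,J\cdot)$.

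\begin{lemma}\label{orbitlemma}
For small $\varepsilon$, every orbit of $\lambda'$ in $W$ of action at most $3T$ is a nondegenerate iterate of the fiber over a critical point of $H'$.
\end{lemma}

\begin{proof}
By \eqref{Vformula}, $R'$ projects to the vector field $-J\nabla H'/H'$ on $S$. As $\varepsilon\to0$, orbits of action at most $3T$ subconverge to orbits in $N$. Their projections therefore converge to a point of $S_0$. After passing to an iterate of bounded order, the projections lift to closed trajectories in an orbifold chart around that point.

The limiting vector field has nilpotent linearization at the point, since the Hessian of $H$ has rank at most one there. For a suitable Euclidean norm, the vector fields thus have arbitrarily small Lipschitz constant near the point when $\varepsilon$ is small. A nonconstant closed trajectory of a vector field with Lipschitz constant $K$ has period at least $2\pi/K$ \cite{Yo}. So the projections are constant.

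Along the fiber over a critical point, the linearized flow in an $S^1$-invariant frame is
\begin{equation}\label{linflow}
\exp\bigl(-tJ\operatorname{Hess}(H')/H'\bigr).
\end{equation}
The determinant of the Hessian is nonzero and tends to $0$ with $\varepsilon$. So for $t\le3T$, the flow \eqref{linflow} is hyperbolic at a saddle. At an extremum it is conjugate to a rotation through a small nonzero angle, clockwise at a minimum and counterclockwise at a maximum. This proves nondegeneracy for iterates that close up in the invariant frame. The other iterates of an exceptional fiber have return map close to a nontrivial rotation.
\end{proof}

The region $W$ is invariant under the flow of $\lambda'$. We extend $\lambda'$ to $Y$ by a small generic perturbation of $\lambda$ supported outside $W$, so that it becomes $3T$-admissible. By compactness and Proposition \ref{classprop}, its orbits in $\Gamma$ of action at most $3T$ are exactly the loops $\gamma_z$ traced out by $m$ times the circle action over the critical points $z$ of $H'$. The orbit $\gamma_z$ has action $mH'(z)$ and multiplicity $m\alpha_z$, where $\alpha_z$ is the order of $z$ as an orbifold point. All these orbits are good, because the saddles lie at regular points and their fibers are positive hyperbolic.

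\subsection{Conley--Zehnder indices}

\begin{lemma}\label{czlemma}
Some positive tensor power of $\xi^*$ is trivial. In types {\rm(I)} and {\rm(III)} we have $|\gamma_z|=2A(\Gamma)-2+\ind(z)$, where $\ind(z)$ is the Morse index. The orbit of type {\rm(II)} is nondegenerate, good, has odd Conley--Zehnder index, and has degree $2A(\Gamma)-2$.
\end{lemma}

\begin{proof}
By adjunction, the restriction of $K_{\wh X}+\wh E$ to $\wh E_v$ is the orbifold cotangent bundle, with logarithmic poles at the crossings. Its pullback to $Y_v$ is therefore identified equivariantly with $\xi^*$. At a crossing it is generated by $d\log z_1\wedge d\log z_2$, whose residues are $d\log z_2$ and $-d\log z_1$. Both residues are dual to the direction $-\partial_s$. Since $\partial_s$ frames $\xi$ on the neck, the identifications fit together. Thus $\xi^*$ is the pullback of $K_{\wh X}+\wh E$ under the natural map $Y\to\wh E$.

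For sufficiently divisible $n$, the line bundle $n(K_{\wh X}+\wh E-\sum A_v\wh E_v)$ has degree zero on every component of $\wh E$. So it has a continuous nowhere zero section over $\wh E$. The pullback of $\mathcal O(nA_v\wh E_v)$ to $Y$ is trivialized by the phase of its canonical meromorphic section. The product of all these sections is a trivialization $\Omega$ of $(\xi^*)^{\otimes n}$. By construction, $\Omega$ has weight $nA_v$ under the circle action on $Y_v$, and weight $(nA_v,nA_w)$ under the torus action on a neck.

In types (I) and (III), an invariant frame $\tau_0$ along $\gamma_z$ therefore has $w(\tau_0)=A(\Gamma)$. By \eqref{linflow},
\begin{equation}\label{cz0}
CZ_{\tau_0}(\gamma_z)=\ind(z)-1 .
\end{equation}
Now apply \eqref{grading}.

In type (II) put $a=j/\alpha$ and $b=\{jq/\alpha\}\in(0,1)$. The orbit lifts to the path $(e^{2\pi iat},0)$, $0\le t\le1$, in $S^1\times\C$, and the linearized flow fixes $\partial_{z_2}$. The frame $\tau=e^{2\pi ibt}\partial_{z_2}$ closes up in the quotient, and $w(\tau)=aA_v+b$. Relative to $\tau$ the flow rotates by $-2\pi b$, so the orbit is nondegenerate and $CZ_\tau=-1$. The same holds for the underlying simple orbit, so the orbit is good.
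\end{proof}

All the families are torsion in $H_1(Y)$, so these degrees do not depend on $\Omega$.

\subsection{Holomorphic cylinders}
We continue with types (I) and (III). Let $u$ be a nontrivial $J$-holomorphic cylinder in $\R\times Y$ from $\gamma_{z_+}$ to $\gamma_{z_-}$, possibly multiply covered. Our first lemma is a variant of the blocking lemma of \cite{CGH}.

\begin{lemma}\label{blocklemma}
The cylinder $u$ is contained in $\R\times W$.
\end{lemma}

\begin{proof}
Let $g$ represent $\Gamma$, and lift $u$ to $\R\times\wt Y/\langle g\rangle$. Both ends of the lift lie in $P(g)/\langle g\rangle$. By the proof of Proposition \ref{classprop}, they therefore lie over a single component $\wt W$ of the preimage of $W$.

Choose tori in $W$ that are parallel and close to $\partial W$, near which $\lambda'=\lambda$, and to which the projection of $u$ is transverse. Each of their lifts in $\wt W$ is a $g$-invariant plane that separates $\wt Y$. Its quotient is a separating annulus $Q\subset\wt Y/\langle g\rangle$. The map $H_1(Q)\to H_1(\wt Y/\langle g\rangle)=\Z$ is an isomorphism, and $\lambda'|_Q$ is closed.

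If $u$ leaves $\R\times W$, then for some $Q$ the part $\mathcal D$ of the domain that is mapped beyond $Q$ is a nonempty compact surface. The image of $\partial\mathcal D$ is null-homologous in $\wt Y/\langle g\rangle$, hence also in $Q$. Thus
\[
\int_{\mathcal D}u^*d\lambda'=\int_{\partial\mathcal D}u^*\lambda'=0 .
\]
This is impossible, since $u^*d\lambda'$ is nonnegative and has isolated zeros on a nontrivial cylinder.
\end{proof}

We use the following standard facts \cite{HWZ,Si,We}. Let $\nu$ be either the $\xi$-component of $\partial_su$ or, if $u$ is immersed, a nonzero element of the kernel of the normal Cauchy--Riemann operator.
\begin{itemize}
\item At each end, $\nu=e^{\kappa_\pm s}(\mathbf e_\pm(t)+o(1))$, where $\mathbf e_\pm$ is an eigenfunction of the asymptotic operator.
\item The winding numbers of these eigenfunctions satisfy $k_+\le\lfloor CZ_\tau(\gamma_+)/2\rfloor$ and $k_-\ge\lceil CZ_\tau(\gamma_-)/2\rceil$.
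\item The zeros of $\nu$ are positive, and their total number is $k_+-k_-+c_1(u^*\xi,\tau)$.
\item The eigenfunctions of a given winding number span a space of dimension two.
\end{itemize}
We also use automatic transversality \cite[Theorem 1]{We}: an immersed cylinder is regular if its index exceeds $c_N=\frac12(\ind(u)-2+n_0)$, where $n_0$ is the number of ends with even Conley--Zehnder index.

\begin{proposition}\label{cylprop}
Every such cylinder $u$ is regular and has the form
\begin{equation}\label{invcyl}
u(s,t)=\bigl(r(s),(mt)\cdot y(s)\bigr),\qquad y'=m\nabla H'(y),\quad r'=mH'(y),
\end{equation}
where the dot denotes the circle action. Conversely, every gradient line $y$ between critical fibers defines such a cylinder.
\end{proposition}

\begin{proof}
We use the invariant frames $\tau_0$, for which $c_1(u^*\xi,\tau_0)=0$. By \eqref{cz0}, $k_+\le0\le k_-$. Since $k_+-k_-\geq 0$, every section $\nu$ as above is nowhere zero and has $k_\pm=0$.

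Apply this first to the $\xi$-component of $\partial_su$. It shows that $u$ is immersed, that $z_+$ is not a minimum, and that $z_-$ is not a maximum. The points $z_\pm$ are not both saddles, since all saddle orbits have the same action. So $u$ has index $1$ and one even end, or index $2$ and no even end. In both cases $c_N=0$, and $u$ is regular.

By Lemma \ref{blocklemma}, the circle action moves $u$ through $J$-holomorphic cylinders with the same asymptotic orbits. Hence the normal component $\nu$ of $mV$ lies in the kernel of the normal operator. Suppose that $\nu\ne0$. Then its eigenfunction $\mathbf e_+$ has winding number $0$. The asymptotic operator has constant coefficients in the frame $\tau_0$, so it has two independent constant eigenfunctions. These span all the eigenfunctions of winding number $0$. Thus $\mathbf e_+$ is a nonzero constant.

On the cover of a tubular neighborhood of the orbit that corresponds to $\gamma_{z_+}$, choose coordinates $(t,Z)\in\R/\Z\times\C$ that induce $\tau_0$ and in which $mV=\partial_t$. Near its positive end, $u$ is a graph $Z=Z(r,t)$, and $\nu$ is represented by $-\partial_tZ$. The asymptotic formula says that, for large $r$, the function $\partial_tZ(r,\cdot)$ is uniformly close to a nonzero constant after rescaling. This contradicts $\int_0^1\partial_tZ\,dt=0$. Hence $\nu=0$.

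It follows that $mV=du(\mathbf v)$ for a vector field $\mathbf v$ on the cylinder. This field is holomorphic, because $V$ preserves $J$, and it tends to $\partial_t$ at both ends. So $\mathbf v=\partial_t$. By \eqref{Vformula}, the Cauchy--Riemann equation now reads
\[
\partial_su=-mJV=mH'\partial_r+m\nabla H',
\]
which is \eqref{invcyl}. The same computation gives the converse.
\end{proof}

So the parametrized cylinders, with their evaluation maps $e_\pm$, are the gradient lines of the Morse--Bott function $H'$ on $W$, with their endpoints. We must also compare orientations. These are defined using determinant lines, linear gluing, and capping operators for the orbits \cite{FH,HN22}.

In invariant frames, the linearized operator at a cylinder \eqref{invcyl} commutes with rotation of the domain, and the capping operators can be chosen to do the same. Each operator splits into its rotation invariant part and a complementary part. The circle acts without fixed vectors on the kernel and cokernel of the complementary part. These spaces are thus canonically complex, which orients the determinant line of that part, compatibly with equivariant homotopies and with gluing. The invariant part of the linearized operator is the linearization of the ordinary differential equation in \eqref{invcyl}. The invariant part of a capping operator has the orientation line of the descending manifold of $z$. Hence the coherent orientations are those of Morse--Bott theory for $H'$, up to conventional signs that are absorbed in the choice of generators.

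\subsection{The differential}

\begin{theorem}\label{familythm}
If $\Gamma$ contains a family $N_\Gamma$, then
\[
NCH_*(Y,\xi,\Gamma)\cong H_*(N_\Gamma;\Z)[2A(\Gamma)-2],\qquad
CH^{S^1}_*(Y,\xi,\Gamma)\cong H^{S^1}_*(N_\Gamma;\Z)[2A(\Gamma)-2].
\]
In all other classes both groups vanish.
\end{theorem}

\begin{proof}
The vanishing is Lemma \ref{limitlemma}. For the rest, we use a topological observation. Let $K$ be a CW complex with a circle action such that the map $S^1\times K\to K$ is cellular. Let $\Delta$ be the resulting operator of degree one on cellular chains. The Borel construction $K\times_{S^1}S^\infty$ has a cell $c\times D^{2k}$ for each cell $c$ of $K$ and each $k\ge0$. With suitable orientations its cellular complex is $(C_*(K)\otimes\Z[U],\partial+\Delta U^{-1})$. In view of \eqref{eqcomplex}, it suffices to find such a $K$, equivariantly homotopy equivalent to $N_\Gamma$, whose $(C_*(K),\partial,\Delta)$ is the triple $(C,\partial,\Delta)$ of Section \ref{HNsec} up to the stated shift.

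In type (II), a small perturbation of $\lambda$ has a single orbit in $\Gamma$ below action $3T$. It is good and has multiplicity $j$. Take $K=N_\Gamma$, with one $0$-cell and one $1$-cell, and apply Lemma \ref{czlemma}.

In types (I) and (III), $W$ retracts equivariantly onto $N_\Gamma$. Equivariant Morse theory for $H'$ gives an $S^1$-complex $K\simeq W$ with one equivariant cell $(S^1/\Z_{\alpha_z})\times D^{\ind(z)}$ for each critical point $z$. Divide this cell into the ordinary cell $\check z=\{1\}\times D^{\ind(z)}$ and its complement $\hat z$. The equivariant cells of positive dimension are free. We may therefore homotope their attaching maps equivariantly so that each $\check z$ is attached cellularly.

Specifically, for a saddle $x$ we take $\check x$ to be the descending arc through the base point $p_{\gamma_x}$. We prolong it along the fibers over the minima to their $0$-cells, without crossing the base points of these fibers. Then $K$ is a CW complex on which the action is cellular. For $m$ times the action, which is the reparametrization action on $N_\Gamma$, we get
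\[
\Delta\check z=m\alpha_z\hat z=d(\gamma_z)\hat z,\qquad\Delta\hat z=0 .
\]
By Lemma \ref{czlemma}, the degrees of $\check\gamma_z$ and $\hat\gamma_z$ are the dimensions of $\check z$ and $\hat z$ plus $2A(\Gamma)-2$.

It remains to compare the differentials. If a saddle $x$ descends to the minima $z$ and $z'$, the cellular boundaries are
\[
\partial\check x=\check z-\check z',\qquad\partial\hat x=-(\alpha_z\hat z-\alpha_{z'}\hat z').
\]
These agree with \eqref{HNdiff}, since the two cylinders given by Proposition \ref{cylprop} have multiplicity $m$ and opposite signs. If $S$ has boundary, there are no other generators to consider.

If $S$ is closed, there is also one maximum $y$. Since $S$ is orientable, the two gradient lines from $y$ to any saddle have opposite signs. So in both complexes $\partial\hat y=0$, and $\partial\check y$ is a combination of the cells $\hat z$ over the minima. To find the cellular coefficients, consider the circle of descending gradient lines that start at $p_{\gamma_y}$. Follow each line to its endpoint. For each line that ends on a saddle fiber, insert the descending arc through its endpoint. This traces out the attaching loop of $\check y$. To make the loop cellular, slide each inserted arc forward along its saddle fiber until it reaches the base point.

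The coefficient of $\hat z$ is the signed number of times that the resulting loop passes through $p_{\gamma_z}$. The passages that were present before the sliding are the gradient lines from $p_{\gamma_y}$ to $p_{\gamma_z}$. The passages created by the sliding are the pairs $(u_1,u_2)$ through a saddle $x$ for which $e_+(u_2)$ lies on the forward arc from $e_-(u_1)$ to $p_{\gamma_x}$. These are precisely the two kinds of cascades in Section \ref{HNsec}. The two complexes therefore agree, and Lemma \ref{limitlemma} completes the proof.
\end{proof}

The circle acts on $N_\Gamma$ with finite stabilizers, so $H^{S^1}_*(N_\Gamma;\Q)=H_*(N_\Gamma/S^1;\Q)$. In the three types, the quotient is $\Sigma_v$, a point and a circle respectively. Together with Proposition \ref{classprop}, this proves Theorem \ref{mainthm} for every singularity that is not a quotient singularity.

\section{Short arcs}\label{arcsec}

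The next result extends the description of $\pi_0$ in \cite{KN} to the weak homotopy type. The local parametrization of arcs used in its proof is theirs.

\begin{proposition}\label{arcprop}
The space $\cA_\Gamma$ is nonempty if and only if $\Gamma$ contains a family $N_\Gamma$. In that case there is an $S^1$-equivariant weak homotopy equivalence $\cA_\Gamma\to N_\Gamma$.
\end{proposition}

\begin{proof}
Fix a polydisc chart at each special point of $\wh X$. A short arc $\phi$ lifts to an arc $\wh\phi$ in $\wh X$ that meets $\wh E$ only at $t=0$. In a chart at $\wh\phi(0)$, and for small $t$,
\[
\wh\phi(t)=\bigl(t^au_1(t),\,t^bu_2(t)\bigr),
\]
where $u_1,u_2$ are holomorphic and $u_1(0)\ne0$. The pair $(u_1,u_2)$ is unique up to the finite group of the chart. The exponents are of one of three types, matching Section \ref{classsec}.
\begin{enumerate}
\item[(I)] The point $\wh\phi(0)$ is not a crossing, $a=m$ is a positive integer, and $b=0$.
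\item[(II)] The point $\wh\phi(0)$ is a cone point, $a=j/\alpha\notin\Z$, and $b=\{jq/\alpha\}$.
\item[(III)] The point $\wh\phi(0)$ is a crossing, $(a,b)\in\Lambda_e$ with $a,b>0$, and $u_2(0)\ne0$.
\end{enumerate}
In the three cases, define the leading term $\lt(\phi)$ in the corresponding family $N$ to be
\[
(\arg u_1(0),u_2(0)),\qquad(\arg u_1(0),0),\qquad(\arg u_1(0),\arg u_2(0)).
\]
In type (I) this point does not depend on the chart. Here we identify the interior of $\Sigma_v$ with the complement of the crossings in $\wh E_v$. Rotating $\phi$ reparametrizes the Reeb orbit through $\lt(\phi)$, and the boundary of $\phi$ is freely homotopic to that orbit. Every family arises in this way. By Proposition \ref{classprop}, all arcs in $\cA_\Gamma$ give the same family, and we obtain an equivariant map $\lt$ from $\cA_\Gamma$ to the interior $N_\Gamma^\circ$.

We check that $\lt$ is continuous. The minimal order of vanishing $n$ of the functions $f_i\circ\phi$ in \eqref{embedding} is $ab_v$ in types (I) and (II), and $ab_v+bb_w$ in type (III). So it is constant on $\cA_\Gamma$. The functions $t^{-n}f_i(\phi(t))$ have no common zero on the closed disc, and by the maximum principle they depend continuously on $\phi$. By \eqref{embedding}, $\wh\phi$ depends continuously on $\phi$, and hence so does $\lt(\phi)$.

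Let $O\subset N_\Gamma^\circ$ be an open set that lies over a polydisc chart and lifts homeomorphically to the finite cover given by that chart. Fix such a lift. It determines the pair $(u_1,u_2)$ for each $\phi\in\lt^{-1}(O)$. Let $\cA_O\subset\lt^{-1}(O)$ consist of the arcs for which $\wh\phi$ lies entirely in the chart.

The rescalings $\phi(t)\mapsto\phi(\rho t)$, $0<\rho\le1$, preserve $\lt$ and $\cA_O$, and they carry any compact subset of $\lt^{-1}(O)$ into $\cA_O$. So the inclusion $\cA_O\subset\lt^{-1}(O)$ is a weak equivalence. Within $\cA_O$, the homotopy $u_i(\rho t)$ with $\rho\to0$ deforms $u_1$ and $u_2$ to constants. It stays in the polydisc by the maximum principle. We can then deform $|u_1|$ to a fixed value, $u_2$ to $0$ in type (II), and $|u_2|$ to a fixed value in type (III). This is a deformation retraction of $\cA_O$ onto a copy of $O$.

Thus $\lt^{-1}(O)\to O$ is a weak equivalence for every $O$ in a basis of the topology of $N_\Gamma^\circ$. By \cite[Theorem 6]{McC}, $\lt$ is a weak equivalence.
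\end{proof}

\begin{proof}[Proof of Theorem \ref{arcthm}]
Combine Proposition \ref{classprop}, Theorem \ref{familythm} and Proposition \ref{arcprop}. For the last assertion, $N_\Gamma$ is a $K(C(g),1)$ and its circle orbits represent the element $g$, which has infinite order. The homotopy sequence of $S^1\to N_\Gamma\times S^\infty\to N_\Gamma\times_{S^1}S^\infty$ then shows that the Borel construction is a $K(C(g)/\langle g\rangle,1)$.
\end{proof}

\begin{corollary}
Suppose that $(X,0)$ is not a quotient singularity. A free homotopy class contains a closed Reeb orbit of every hypertight form for $\xi$ if and only if it contains the boundary of a short arc. If $\wh X$ has a crossing, then every hypertight form for $\xi$ has infinitely many simple closed orbits.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{arcthm}, Lemma \ref{limitlemma} and the list of orbits of $\lambda$. A primitive vector $g\in\Lambda_e$ of type (III) has $C(g)=\Lambda_e$, so it is not a proper power in $\pi_1(Y)$. Every orbit in its class is therefore simple, and there are infinitely many such classes.
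\end{proof}

\section{Quotient singularities and Brieskorn manifolds}\label{quotsec}

\subsection{Quotient singularities}
Let $X=\C^2/G$, where the finite group $G\subset U(2)$ acts freely on $S^3$. Every contact form on $Y=S^3/G$ has a closed orbit \cite{Ta}, and some iterate of that orbit is contractible. So $\xi$ is not hypertight.

Here we take $\wh X$ to be the quotient by $G$ of the blow-up of $\C^2$ at the origin. It has one exceptional curve and no crossings. The orbifold $\Sigma_v$ is $\CP^1/\bar G$, where $\bar G$ is the image of $G$ in $SO(3)$. We have $A_v=2/k$, where $k$ is the number of scalar matrices in $G$. The round contact form $\lambda$ satisfies part (1) of Proposition \ref{formprop} on $Y=Y_v$.

The following theorem completes the proof of Theorem \ref{mainthm}. For $G\subset SU(2)$ the computation is that of \cite{DN}, and we use the same Morse functions.

\begin{theorem}
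Formula \eqref{mainformula} holds for $X=\C^2/G$. If $g\in G$ has eigenvalues $e^{2\pi ia}$ and $e^{2\pi ib}$ with $a,b\in(0,1]$, then
\[
CH_*(Y,\xi,[g])\cong H_*(\CP^\infty;\Q)[2(a+b)-2].
\]
\end{theorem}

\begin{proof}
Choose a $\bar G$-invariant Morse function $F$ on $\CP^1$ as follows. If $\bar G$ is cyclic, take a height function. Otherwise take a function with minima, saddles and maxima at the vertices, edge midpoints and face centers of the invariant dihedral or Platonic tiling. On $\Sigma_v$, the function $F$ has one minimum, one maximum and at most one saddle, and the saddle is a cone point of order $2$.

Fix an action bound $L$ and put $\lambda'=(1+\varepsilon F)\lambda$. The proofs of Lemmas \ref{orbitlemma} and \ref{czlemma} apply with $W=Y$. For small $\varepsilon$, the orbits of action at most $L$ are thus the iterates of the critical fibers. The iterates of type (II) give the second line of \eqref{mainformula}. For each $m$, the minimum and the maximum give generators of degrees $2mA_v-2$ and $2mA_v$, which is the first line. The corresponding orbit over the saddle is an even iterate of a negative hyperbolic orbit, and so it is bad. Hence every good orbit of action at most $L$ has odd Conley--Zehnder index.

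Perturb $\lambda'$ to a nondegenerate form without changing this list. Relative to the trivialization defined by $(dz_1\wedge dz_2)^{\otimes|G|}$, the linearized flow of $\lambda$ is a rotation at a constant positive speed. For any $C^2$-close form, the linearized flow turns every vector at no less than half this speed. Thus there is a constant $\kappa>0$, independent of $L$, such that all orbits of action greater than $L$ have degree at least $\kappa L-2$.

The contractible orbits in our list have degree at least $2$, so for large $L$ the form is dynamically convex. In degrees less than $\kappa L-3$, the differential vanishes by parity and the homology is spanned by the listed generators. Since $L$ is arbitrary, \eqref{mainformula} follows.

It remains to sort the generators by class. The orbits of $\lambda$ in the class $[g]$ come from the solutions of $e^{2\pi i\tau}x=gx$ with $x\in S^3$ and $\tau>0$, modulo $C(g)$.

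If $a=b$, then for each integer $l\ge0$ the value $\tau=a+l$ gives a family of type (I) with $A=2a+2l$. It contributes the degrees $2A-2$ and $2A$.

If $a\ne b$, there is one orbit of type (II) for each $\tau$ in $(a+\Z_{\ge0})\cup(b+\Z_{\ge0})$. For $\tau=a+l$, its return map is the rotation by $2\pi(\tau-b)$, so
\[
A=2\tau+\{b-\tau\}=a+b+l+\lceil\tau-b\rceil .
\]
Here $l+\lceil\tau-b\rceil$ is the number of allowed values smaller than $\tau$. The case $\tau=b+l$ is symmetric.

In both cases, each of the degrees $2(a+b)-2+2i$, $i\ge0$, occurs exactly once.
\end{proof}

\subsection{Brieskorn complete intersections}
Let $Y=\Sigma(a_1,\dots,a_n)$ with $\sum1/a_i\le n-2$, and put $\ell=\lcm(a_i)$. There is a single node and no crossing, and the circle action has weights $\ell/a_i$. The residue of the standard volume form trivializes $\xi^*$, and its weight is
\[
A_v=\ell\Bigl(\sum_i\frac1{a_i}-(n-2)\Bigr).
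\]
In particular all degrees are integers. It follows that $\frac j\alpha A_v+\{\frac{jq}\alpha\}=\lceil\frac j\alpha A_v\rceil$.

When $A_v<0$, formula \eqref{mainformula} is therefore the result of \cite{HM}. (In the displayed formulas of the preprint, the sum of shifted copies of the exceptional part should include the unshifted copy, as it does in the proof given there.) Theorem \ref{arcthm} also determines the torsion, which we make explicit for homology spheres.

\begin{corollary}
Let $a_1,\dots,a_n$ be pairwise relatively prime with $\sum1/a_i<n-2$, and put $d=-A_v$. The nonzero groups $CH^{S^1}_*(Y,\xi,\Gamma)$ are the following.
\begin{enumerate}
\item For the $m$-th iterate of a regular fiber: $\Z$ in degrees $-2md-2$ and $-2md$, and $\Z/(m^2a_1\cdots a_n)$ in each odd degree greater than $-2md$.
\item For the $j$-th iterate of the exceptional fiber of order $a_i$, where $a_i\nmid j$: $\Z$ in degree $-2\lfloor jd/a_i\rfloor-2$, and $\Z/j$ in each larger odd degree.
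\end{enumerate}
\end{corollary}

\begin{proof}
In (2) the Borel construction is a $K(\Z/j,1)$. In (1) we have $N_\Gamma=Y$, which is a homology sphere. The spectral sequence of the Borel fibration gives $H^*_{S^1}(Y)=\Z[x]/(k_mx^2)$ for some integer $k_m$, where $x$ has degree $2$. For $m=1$, the equivariant cohomology in high degrees is that of the exceptional fibers, so $k_1=\pm a_1\cdots a_n$. Passing to $m$ times the action pulls back the Borel fibration by the self-map of $\CP^\infty$ that sends $x$ to $mx$. Hence $k_m=m^2k_1$. The claim follows from the universal coefficient theorem.
\end{proof}

\end{document}
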